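\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FX}{F\langle X\rangle}
\newcommand{\PP}{\mathbf{P}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On the length of derivations of matrix identities and of polynomial identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a field and $d\ge 3$. We construct identities of the matrix algebra $M_d(F)$
that have circuits of size $O(n)$, although $\Omega(2^n)$ substitution instances are needed to derive
them from any finite set of identities of $M_d(F)$. This proves one conjecture of Li and Tzameret and
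refutes another. A parallel argument in a free nonassociative algebra gives explicit commutative
identities of size $s$ whose proofs in the system of Hrube\v{s} and Tzameret have $\Omega(s^{1.68})$ lines.
\end{abstract}

\section{Introduction}

Let $F$ be a field, $X$ a countably infinite set of variables, and $\FX$ the free associative
unital $F$-algebra on $X$. An {\it instance} of a polynomial $b\in\FX$ is its image under an
endomorphism of $\FX$, and a {\it $T$-ideal} is an ideal containing all instances of its elements.
The identities of an algebra $A$ form a $T$-ideal $T(A)$. For a finite set $B\subset\FX$, we denote by
$Q_B(f)$ the least number of instances of elements of $B$ that generate a two-sided ideal
containing $f$. (We put $Q_B(f)=\infty$ if $f$ is not a consequence of $B$.)

A {\it circuit} is a finite acyclic graph with an output node, in which every node is a variable, a scalar, or
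the sum or the ordered product of two earlier nodes. Its {\it size} is the number of nodes. Our first result is

\begin{theorem}\label{main}
Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $I=T(M_d(F))$, where $d\ge 3$ and $F$ is any field;
\item[(ii)] $F$ is infinite and $I$ is a non-zero $T$-ideal contained in a product of three proper $T$-ideals.
\end{itemize}
Then there are polynomials $f_n\in I$ in $n+O(1)$ variables, of degree $n+O(1)$, and with circuits
of size $O(n)$, such that
$$Q_B(f_n)=\Omega(2^n)$$
for every finite set $B\subset I$. If $B$ generates the $T$-ideal $I$, then $Q_B(f_n)=\Theta(2^n)$.
\end{theorem}

The number $Q_B$ was introduced in order to bound the length of equational proofs. A proof in the
system $\PP_B$ is a sequence of {\it lines}, each of which is an equation between two circuits. The axioms are:
\begin{itemize}
\item the defining laws of associative unital $F$-algebras, with arbitrary circuits substituted for
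the variables, and the addition and multiplication tables of $F$;
\item the equations between two circuits that unfold to the same formula;
\item the equations $b(\Phi_1,\dots,\Phi_r)=0$, where $b\in B$ and the $\Phi_i$ are circuits.
\end{itemize}
The rules are symmetry, transitivity, and the addition or multiplication of two equations.
For $B=\{x_1x_2-x_2x_1\}$ this is the system $\PP_c$ of Hrube\v{s} and Tzameret \cite{HT1,HT2},
an algebraic counterpart of Extended Frege, which proves exactly the equalities of commutative polynomials.
If $B$ is a finite basis of $T(M_d(F))$, we write $\PP_d$ for $\PP_B$. Such a basis exists in characteristic
zero by Kemer's theorem \cite{K}, and its choice changes the number of lines only by a constant factor.
The systems $\PP_d$ were defined by Li and Tzameret \cite{LT1,LT2}.

Hrube\v{s} \cite{H} proposed to obtain lower bounds for $\PP_c$ by counting instances of the commutative
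law. He proved that some polynomials in $n$ variables require $\Omega(n^2)$ such instances.
Li and Tzameret extended this to the bound $Q_B(f)=\Omega(n^{2d})$ for some identities $f$ of $M_d(F)$,
where $d\ge3$ and $F$ has characteristic zero. Both results are obtained by counting. They provide no small
circuits for the polynomials, and so they give no superlinear bound in terms of the size of the equation to be proved.

Two conjectures were made in \cite{LT1} to close this gap. The first one says that for some fixed $d$ there are
identities of $M_d(F)$ for which $Q_B$ exceeds the circuit size by a polynomial factor.
Theorem \ref{main} proves it for every $d\ge3$, with an exponential factor. To state the second
one, let a circuit $\Phi$ compute an identity $f$ of $M_d(F)$. Replace its variables by generic
$d\times d$ matrices and its gates by the usual matrix operations. This gives $d^2$ commutative
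{\it entrywise equations}. The second conjecture says that proving them in $\PP_c$ takes $\Omega(Q_B(f))$ lines.
The next theorem shows that this is false.

\begin{theorem}\label{proofs}
Let $F$ have characteristic zero and let $d\ge3$. There are circuits $\Phi_n$ of size $O(n)$, computing
identities $f_n$ of $M_d(F)$, such that:
\begin{itemize}
\item[(a)] $Q_B(f_n)=\Theta(2^n)$ for every finite basis $B$ of $T(M_d(F))$, and every
$\PP_d$-proof of $\Phi_n=0$ has $\Omega(2^n)$ lines;
\item[(b)] $\Phi_n=0$ has a $\PP_{d-1}$-proof with $O(n)$ lines;
\item[(c)] the entrywise equations of $\Phi_n=0$ have $\PP_c$-proofs with $O(n)$ lines.
\end{itemize}
\end{theorem}

Lemma \ref{inter} comes from Olshanskii's paper \cite{O} on inclusions between products of $T$-ideals. As there, we
use the freeness of ideals as one-sided modules (Cohn \cite{C}, Lewin \cite{L}) to take a product of
$T$-ideals apart, and we evaluate it on a triangular product of modules in the sense of Plotkin (see \cite{V}),
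using fresh variables that can be specialized independently of the old ones. Here the triangular product has $k+1\ge4$
one-dimensional factors. A product of $k$ identities of $F$ links only neighboring factors, while a small circuit can
link two distant ones. We measure the difference by the rank of a matrix, as Nisan \cite{N} did for
non-commutative formulas.

The two conjectures were meant to yield lower bounds for $\PP_c$ itself. Theorem \ref{proofs} closes that route.
However, a similar rank argument applies to $\PP_c$ directly if one counts instances of the
{\it associative} law. We call a circuit for matrix multiplication {\it bilinear} if it forms linear combinations of
the entries of each factor, multiplies combinations of the first kind by combinations of the second kind,
and outputs linear combinations of these products.

\begin{theorem}\label{assoc}
Let $F$ be any field and let $X_1,X_2,X_3,X_4$ be $m\times m$ matrices whose $4m^2$ entries are distinct variables.
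Consider the equation
\begin{equation}\label{trace}
\tr\big(((X_1X_2)X_3)X_4\big)=\tr\big((X_1(X_2X_3))X_4\big),
\end{equation}
where the matrix products are computed by arbitrary bilinear circuits. Every $\PP_c$-proof of
(\ref{trace}) uses at least $m^4/16$ instances of the associative law of multiplication.
Consequently there are explicit identities of size $s\to\infty$ all of whose $\PP_c$-proofs have $\Omega(s^{1.68})$ lines.
\end{theorem}

Theorem \ref{assoc} gives the explicit lower bound, quadratic in the number of variables, at which \cite{H} was aimed.
To our knowledge, no bound on the number of lines in $\PP_c$ that is superlinear in the size of the identity was known before.

\section{Powers of a $T$-ideal and triangular matrices}

For a map $t:X\to F$, let $P_t$ be the kernel of the homomorphism $\FX\to F$ extending $t$. We put
$$C=T(F)=\bigcap_t P_t .$$
Every proper $T$-ideal $U$ is contained in $C$, because the algebra $\FX/U$ satisfies the identities
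from $U$ and contains $F$. We write $UT_m(F)$ for the algebra of upper triangular $m\times m$ matrices.
The {\it corner} of such a matrix is its upper right entry. The matrix is {\it bidiagonal} if its non-zero
entries lie on the diagonal or immediately above it.

The first lemma is the observation used in \cite{O} to define the separator of two ideals.

\begin{lemma}\label{inter}
For any ideals $U$ and $V_\lambda$ of $\FX$, we have $U(\bigcap V_\lambda)=\bigcap UV_\lambda$ and
$(\bigcap V_\lambda)U=\bigcap V_\lambda U$.
\end{lemma}

\begin{proof}
Every right ideal of $\FX$ is a free right module \cite{C,L}. If $(e_\alpha)$ is a basis of $U$, then
$UV=\bigoplus e_\alpha V$ for every ideal $V$. This gives the first equality. The second one is obtained from a basis
of $U$ as a left module.
\end{proof}

The equivalence of (1) and (2) below is known \cite{M,S}. We give a proof because we also need (3).

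\begin{lemma}\label{tri}
For $f\in\FX$ and $m\ge1$, the following are equivalent:
\begin{itemize}
\item[(1)] $f\in C^m$;
\item[(2)] $f$ is an identity of $UT_m(F)$;
\item[(3)] for each $j\le m$, every value of $f$ on bidiagonal $j\times j$ matrices has zero corner.
\end{itemize}
\end{lemma}

\begin{proof}
The elements of $C$ take strictly upper triangular values, so (1) implies (2). For $j\le m$ the algebra $UT_j(F)$ is
a quotient of $UT_m(F)$, so (2) implies (3).

Assume (3). By Lemma \ref{inter}, $C^m$ is the intersection of all products $P_{t_1}\cdots P_{t_m}$.
Fix one of them, and put $U_0=\FX$ and $U_i=P_{t_1}\cdots P_{t_i}$. A variable $x$ acts on the factor
$U_{i-1}/U_i$ of the right module $M=\FX/U_m$ as the scalar $t_i(x)$. Lift bases of these factors to
an $F$-basis of $M$, and say that a vector lifted from $U_{i-1}/U_i$ has level $i$. If $e$ has level $i$, then
$ex$ is the sum of $t_i(x)e$ and a finite linear combination of basis vectors of higher levels.

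Let $w$ be a word and let $e,e'$ be basis vectors. The coefficient of $e'$ in $ew$ is a finite sum over walks from $e$ to $e'$,
in which every step either stays in place or raises the level. Group the walks according to the sequence
$e=e_1,\dots,e_j=e'$ of distinct vectors that they visit; here $j\le m$. For one such sequence, assign to each variable $x$
the bidiagonal $j\times j$ matrix whose $(i,i)$ and $(i,i+1)$ entries are the coefficients of $e_i$ and
$e_{i+1}$ in $e_ix$. The contribution of the group is the corner of the value of $w$ on these matrices.
By linearity and (3), the coefficient of $e'$ in $ef$ is zero. Thus $Mf=0$, and so $f\in U_m$.
\end{proof}

From now on the rows and columns of $UT_{k+1}(F)$ are numbered $0,\dots,k$, and $e_{ij}$ are the matrix units.
If $h_1,\dots,h_k\in C$ and $\rho:\FX\to UT_{k+1}(F)$ is a homomorphism, then the matrices $\rho(h_i)$ are strictly upper
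triangular, whence
\begin{equation}\label{corner}
\rho(h_1\cdots h_k)=\rho(h_1)_{01}\,\rho(h_2)_{12}\cdots\rho(h_k)_{k-1,k}\;e_{0k}.
\end{equation}

\begin{lemma}\label{seed}
Let $I$ be as in Theorem \ref{main}. There are an integer $k\ge3$ with $I\subseteq C^k$, a polynomial $g\in I$
that is homogeneous of degree one in a variable $y$, and a homomorphism $\rho:\FX\to UT_{k+1}(F)$ such that
\begin{equation}\label{rho}
\rho(y)=e_{k-1,k},\qquad \rho(g)=\gamma e_{0k},\qquad \gamma\ne0 .
\end{equation}
In case (i) one can take $k=d$.
\end{lemma}

\begin{proof}
In case (i) we have $I\subseteq T(UT_d(F))=C^d$ by Lemma \ref{tri}. The standard polynomial
$g=\sum_{\sigma}\sgn(\sigma)z_{\sigma(1)}\cdots z_{\sigma(2d)}$ belongs to $I$ by the Amitsur--Levitzki
theorem \cite{AL}. Send $z_1,\dots,z_{2d}$ to
$$e_{00},\ e_{01},\ e_{11},\ e_{12},\ \dots,\ e_{d-1,d-1},\ e_{d-1,d}.$$
Only the product in this order is non-zero. So (\ref{rho}) holds with $y=z_{2d}$ and $\gamma=1$.

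In case (ii) we have $I\subseteq C^3$. An element of $C^m$ has no terms of degree less than $m$, and so
there is a largest $k$ with $I\subseteq C^k$. Take $h(z_1,\dots,z_r)\in I\setminus C^{k+1}$.
By Lemma \ref{tri}, applied with $m=k$ and with $m=k+1$, there are bidiagonal matrices $H_1,\dots,H_r\in UT_{k+1}(F)$ such that
$h(H_1,\dots,H_r)$ has a non-zero corner. Write $H_i=H_i'+\eta_ie_{k-1,k}$, where the $(k-1,k)$ entry of $H'_i$ is zero.

Let $g_i$ be the part of $h(z_1,\dots,z_i+y,\dots,z_r)$ of degree one in a new variable $y$. Since $F$ is infinite,
$g_i\in I$. Choose $\rho$ with $\rho(z_i)=H'_i$ and $\rho(y)=e_{k-1,k}$. A walk from $0$ to $k$ along the entries of
bidiagonal matrices makes the step from $k-1$ to $k$ exactly once. Hence the corner of $h(H_1,\dots,H_r)$ is
$\sum_i\eta_i\,\rho(g_i)_{0k}$. So $\rho(g_i)_{0k}\ne0$ for some $i$, and $\rho(g_i)\in Fe_{0k}$ by (\ref{corner}).
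We take $g=g_i$.
\end{proof}

\section{Ranks of products and of associators}

Fix $k\ge3$, a polynomial $g$ homogeneous of degree one in $y$, and a homomorphism $\rho$ satisfying (\ref{rho}).
Let $x_1,\dots,x_n$ be variables not occurring in $g$. For $\alpha,\beta\in\{0,1\}^n$, let $\rho_{\alpha\beta}$
be the homomorphism given by
$$\rho_{\alpha\beta}(x_j)=\alpha_je_{00}+\beta_je_{k-1,k-1}\qquad(j=1,\dots,n)$$
and equal to $\rho$ on all other variables. For $f\in\FX$, we denote by $\Lambda(f)$ the $2^n\times2^n$ matrix
whose $(\alpha,\beta)$ entry is the corner of $\rho_{\alpha\beta}(f)$. The map $\Lambda$ is linear.

\begin{lemma}\label{low}
If $f$ lies in an ideal generated by $q$ products of the form $h_1\cdots h_k$ with $h_i\in C$, then $\rank\Lambda(f)\le q$.
\end{lemma}

\begin{proof}
Rank is subadditive, so we may assume that $f=\sum_\ell u_\ell\, h_1\cdots h_k\,v_\ell$ for a single product.
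By (\ref{corner}), the $(\alpha,\beta)$ entry of $\Lambda(f)$ is
$$\Big(\sum_\ell\rho_{\alpha\beta}(u_\ell)_{00}\,\rho_{\alpha\beta}(v_\ell)_{kk}\Big)\rho_{\alpha\beta}(h_1)_{01}
\cdot\prod_{i=2}^k\rho_{\alpha\beta}(h_i)_{i-1,i}.$$
Restriction to a set of consecutive rows and the same columns is a homomorphism on $UT_{k+1}(F)$.
So the $(i,i)$ entry of $\rho_{\alpha\beta}(u)$ depends only on the $(i,i)$ entries of the images of the variables, and
its $(i-1,i)$ entry depends only on their blocks with indices $i-1,i$. The vector $\alpha$ occurs only at the index $0$. The vector $\beta$
occurs only at the index $k-1$, which differs from $0$, $1$ and $k$ because $k\ge3$.
Therefore the expression before the dot does not depend on $\beta$, and the product after it does not depend on $\alpha$.
Thus $\rank\Lambda(f)\le1$.
\end{proof}

We display only the argument $y$ of a polynomial, and define
\begin{equation}\label{rec}
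f_0=g,\qquad f_j(y)=x_jf_{j-1}(y)-f_{j-1}(x_jy)\quad(j=1,\dots,n).
\end{equation}
Write $g=\sum_{i}a_iyb_i$, where $a_i$ and $b_i$ do not involve $y$. By induction,
\begin{equation}\label{circuit}
f_j=\sum_i a_i^{(j)}y\,b_i,\qquad\text{where}\quad a_i^{(0)}=a_i,\quad a_i^{(j)}=x_ja_i^{(j-1)}-a_i^{(j-1)}x_j .
\end{equation}

\begin{lemma}\label{high}
$\rank\Lambda(f_n)=2^n$.
\end{lemma}

\begin{proof}
We have $\rho_{\alpha\beta}(x_jy)=\beta_j\rho_{\alpha\beta}(y)$ and $\rho_{\alpha\beta}(x_j)e_{0k}=\alpha_je_{0k}$.
Since every $f_j$ is linear in $y$, it follows from (\ref{rho}) and (\ref{rec}) that
$$\rho_{\alpha\beta}(f_n)=\gamma\prod_{j=1}^n(\alpha_j-\beta_j)\;e_{0k}.$$
This is non-zero exactly when $\beta_j=1-\alpha_j$ for all $j$. So $\Lambda(f_n)$ has exactly one non-zero entry
in each row and in each column.
\end{proof}

We now construct a similar map for the associative law. Let $N$ be the free commutative {\it nonassociative}
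unital $F$-algebra on $X$. It is graded by degree, and we denote its component of degree one by $V$.
The monomials of degree four have the form $((ab)c)d$ or $(ab)(cd)$. The only coincidences among them come from
interchanging $a$ with $b$ and, for the second form, also $c$ with $d$ or $ab$ with $cd$.

Let $X_1,\dots,X_4$ be as in Theorem \ref{assoc}. We use $m^4\times m^4$ matrices whose rows are indexed by pairs
$(\xi_1,\xi_3)$ and whose columns are indexed by pairs $(\xi_2,\xi_4)$, where $\xi_i$ is an entry of $X_i$.
For $a\in V$, let $a[\xi]$ be the coefficient of the variable $\xi$ in $a$. For $a,b,c,d\in V$, the matrix
$\mu(a,b,c,d)$ with entries
$$a[\xi_1]\,b[\xi_2]\,c[\xi_3]\,d[\xi_4]$$
has rank at most one. Let $\tau(a,b;c,d)$ be the sum of the values of $\mu$ over the eight rearrangements of $(a,b,c,d)$
generated by interchanging the first two arguments, the last two arguments, and the two pairs. Then
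$\rank\tau\le8$. As $\tau$ is multilinear and invariant under these rearrangements, there is a linear map $\Lambda'$ on $N$ that vanishes
in all degrees other than four and satisfies
$$\Lambda'\big(((ab)c)d\big)=\Lambda'\big((ab)(cd)\big)=\tau(a,b;c,d)\qquad(a,b,c,d\in V).$$

\begin{lemma}\label{low'}
If $f$ lies in an ideal of $N$ generated by $q$ associators $(uv)w-u(vw)$, where $u,v,w\in N$, then $\rank\Lambda'(f)\le16q$.
\end{lemma}

\begin{proof}
Again it suffices to consider one associator $A=(uv)w-u(vw)$. It is trilinear in $u,v,w$ and vanishes if one of them
is a scalar. So we may assume that $u,v,w$ have no constant terms. Let $a,b,c$ be their parts of degree one.
Then $A$ has no terms of degree less than three, and its cubic part is $(ab)c-a(bc)$.
The subspace $FA+AV+N_{\ge5}$ is an ideal containing $A$. Hence
$$\Lambda'(f)=\kappa\Lambda'(A)+\Lambda'(Ad)\quad\text{for some }\kappa\in F,\ d\in V.$$

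The quartic part of $A$ is a linear combination of associators whose arguments are, in some order,
a monomial $z_1z_2$ and two variables $z_3,z_4$. Each of the two terms of such an associator is one of the monomials
$(z_1z_2)(z_3z_4)$, $((z_1z_2)z_3)z_4$, $((z_1z_2)z_4)z_3$. The map $\Lambda'$ takes the same value $\tau(z_1,z_2;z_3,z_4)$ on all
three, and so $\Lambda'(A)=0$. Finally, the matrix $\Lambda'(Ad)=\tau(a,b;c,d)-\tau(b,c;a,d)$ has rank at most $16$.
\end{proof}

The next lemma rests on the known fact that the trace of a product of an even number of matrices has full rank when
the odd-numbered factors are separated from the even-numbered ones (see, e.g., \cite{BCZ}).

\begin{lemma}\label{high'}
Let $f\in N$ be the difference of the two sides of (\ref{trace}). Then $\rank\Lambda'(f)=m^4$.
\end{lemma}

\begin{proof}
Write $X_r=(x^r_{ij})$. Then
$$f=\sum_{i,j,k,l}\Big(((x^1_{ij}x^2_{jk})x^3_{kl})x^4_{li}-((x^2_{jk}x^3_{kl})x^1_{ij})x^4_{li}\Big).$$
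The value of $\mu$ on four variables is zero unless they are entries of $X_1,X_2,X_3,X_4$ in this order.
So $\Lambda'$ vanishes on the second monomial. It sends the first one to the matrix unit in row $(x^1_{ij},x^3_{kl})$ and
column $(x^2_{jk},x^4_{li})$. Every row and every column occurs for exactly one quadruple $(i,j,k,l)$.
Thus $\Lambda'(f)$ is a permutation matrix.
\end{proof}

\section{Proofs of the theorems}

{\it Proof of Theorem \ref{main}.} Take $k$, $g$ and $\rho$ from Lemma \ref{seed}, and define $f_n$ by (\ref{rec}).
Then $f_n\in I$. The polynomials $a_i,b_i$ in (\ref{circuit}) do not depend on $n$. So (\ref{circuit}) is a circuit of size $O(n)$,
and it also gives the assertions on the degree and on the number of variables.

Let $B\subset I$ be finite. Since $I\subseteq C^k$, there is a number $c$ such that each $b\in B$ is a sum of at most
$c$ products of $k$ elements of $C$. As $C$ is a $T$-ideal, the same is true for every instance of $b$.
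Lemmas \ref{low} and \ref{high} now give
$$2^n\le c\,Q_B(f_n).$$
On the other hand, by (\ref{rec}), $f_n$ is a sum of $2^n$ left multiples of instances of $g$. Applying an endomorphism does not
increase $Q_B$. Hence $Q_B(f_n)\le2^nQ_B(g)$, and $Q_B(g)$ is finite if $B$ generates $I$. \qed

\medskip

{\it Proof of Theorem \ref{proofs}.} This time we start from the identity of algebraicity
\begin{equation}\label{alg}
g=\sum_{\sigma}\sgn(\sigma)\,z^{\sigma(0)}y_1z^{\sigma(1)}y_2\cdots y_dz^{\sigma(d)},
\end{equation}
where $\sigma$ runs over the permutations of $\{0,\dots,d\}$. It is obtained by substituting $1,z,\dots,z^d$ in an alternating
multilinear expression, and so it vanishes on $M_d(F)$ by the Cayley--Hamilton theorem. Send $y_i$ to $e_{i-1,i}$ and $z$ to a
diagonal matrix with $d+1$ distinct entries. Then (\ref{rho}) holds with $k=d$, $y=y_d$, and a Vandermonde determinant $\gamma$.

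We have $g=\sum_{i=0}^da_iyz^i$. Each $a_i$ is obtained by substituting $d$ powers of $z$ in an alternating multilinear expression.
The powers of a $(d-1)\times(d-1)$ matrix span a space of dimension less than $d$, and therefore
\begin{equation}\label{ai}
a_i\in T(M_{d-1}(F))\qquad(i=0,\dots,d).
\end{equation}
Let $\Phi_n$ be the circuit (\ref{circuit}) with $b_i=z^i$.

(a) The proof of Theorem \ref{main} applies to this $g$ and gives $Q_B(f_n)=\Theta(2^n)$. Given a $\PP_B$-proof, let $J$ be the ideal
generated by the instances of elements of $B$ that occur among its axioms. By induction, every line of the proof holds in $\FX/J$.
So a proof of $\Phi_n=0$ has at least $Q_B(f_n)$ lines.

For (b) and (c), note that a fixed valid equation has a proof of fixed length, and that this proof remains correct when circuits
are substituted for its variables. Also, a bounded number of lines suffices to unfold a bounded top part of a circuit
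into a formula in its subcircuits. All constants below depend only on $d$ and on the chosen bases.

(b) By (\ref{ai}), the equations $a_i^{(0)}=0$ have $\PP_{d-1}$-proofs of fixed length. The equation $a_i^{(j)}=0$ follows from
$a_i^{(j-1)}=0$ in $O(1)$ lines, and $\Phi_n=0$ follows from the equations $a_i^{(n)}=0$ in $O(1)$ lines.

(c) Regard all the variables as generic $d\times d$ matrices, and consider the commutative circuits
$$E^{(j)}_{pquv}=\sum_{i=0}^d\big(a_i^{(j)}\big)_{pq}\,(z^i)_{uv}\qquad(1\le p,q,u,v\le d).$$
The polynomial $E^{(0)}_{pquv}$ is the coefficient of $y_{qu}$ in the $(p,v)$ entry of $g$. So it is zero, and this has a $\PP_c$-proof
of fixed length. Each of the equations
$$E^{(j)}_{pquv}=\sum_{l=1}^d\Big((x_j)_{pl}\,E^{(j-1)}_{lquv}-E^{(j-1)}_{pluv}\,(x_j)_{lq}\Big),\qquad
(\Phi_n)_{pv}=\sum_{q,u}y_{qu}\,E^{(n)}_{pquv}$$
is, after unfolding a bounded top part, the result of substituting circuits in a commutative identity that does not depend on $j$ or $n$.
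So each of them is proved in $O(1)$ lines. We obtain the $d^4$ equations $E^{(j)}_{pquv}=0$ successively for $j=1,\dots,n$,
and then the equations $(\Phi_n)_{pv}=0$, in $O(n)$ lines altogether. \qed

\begin{rk}\label{two}
For $d=2$ and infinite $F$, the same evaluation gives an exponential bound, but without small circuits. Take $g$ and $\rho$ as in the
last proof with $d=2$, and send $x_j$ to $\diag(\alpha_j,\beta_j,\delta_j)$, where $\alpha,\beta,\delta\in\{0,1\}^n$. For polynomials
$u,v,w$ in $x_1,\dots,x_n$, the corner of $u\,g(vy)\,w$ is $\gamma\,u(\alpha)v(\beta)w(\delta)$. So every function of
$(\alpha,\beta,\delta)$ is the corner of an identity of $M_2(F)$ in $n+3$ variables and of degree at most $3n+5$. By (\ref{corner}), the ideal
generated by a product of two elements of $C$ yields only functions of the form $\phi_1(\alpha,\beta)\phi_2(\beta,\delta)\phi_3(\alpha,\delta)$.
These depend polynomially on $3\cdot4^n$ parameters, while the space of all functions has dimension $8^n$. Hence one of these identities needs
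at least $2^n/3$ products, and so it has $Q_B=\Omega(2^n)$ for every finite $B\subset T(M_2(F))$.
\end{rk}

{\it Proof of Theorem \ref{assoc}.} Evaluate all circuits of a $\PP_c$-proof of (\ref{trace}) in the algebra $N$. Every axiom
other than the associative law of multiplication is true in $N$. Suppose that this law is used $q$ times, and let $J$ be the ideal of $N$
generated by the corresponding $q$ associators. By induction, every line of the proof holds in $N/J$.

The correctness of a bilinear circuit is a system of equations for its scalar coefficients. Such a circuit therefore computes the matrix product
over any algebra with a bilinear multiplication, and in particular over $N$. So the element $f$ of Lemma \ref{high'} belongs to $J$.
Lemmas \ref{low'} and \ref{high'} give $m^4\le16q$.

Over every field, the product of two $m\times m$ matrices has bilinear circuits of size $O(m^{2.38})$, obtained by applying
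one fixed bilinear algorithm recursively \cite{CW}. With these circuits, the equation (\ref{trace}) has size $s=O(m^{2.38})$. Since $4/2.38>1.68$, we
obtain $q=\Omega(s^{1.68})$. \qed

\begin{rk}
The exponent $1.68$ can be replaced by any number less than $4/\omega$, where $\omega$ is the exponent of matrix multiplication.
We do not obtain a superpolynomial lower bound for $\PP_c$ or for $\PP_2$ in terms of circuit size, and we do not give an explicit polynomial
requiring $\Omega(n^2)$ instances of the commutative law. Theorem \ref{assoc} does not extend to Extended Frege by this argument,
since the Boolean law $u^2=u$ fails in $N$.
\end{rk}

\end{document}
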